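\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Cau}{\mathcal C}
\newcommand{\ring}{\mathcal O}
\newcommand{\ray}{\mathfrak r}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\BI}{\mathrm I}
\newcommand{\BK}{\mathrm K}
\allowdisplaybreaks[2]

\title[Complete asymptotics and simplicity]
{Transfer operator for the Gauss map.\\
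Complete asymptotics and simplicity of the eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Lop_s$ be Mayer's transfer operator for the Gauss map, so that $\Lop_1$ is the
Gauss--Kuzmin--Wirsing operator. Alkauskas found two terms of the asymptotics of the
$n$th eigenvalue of $\Lop_1$ and predicted the third. We prove an expansion to all
orders, for every complex $s$ at which $\Lop_s$ is defined. Suitably truncated, it has
relative error $O(e^{-\gamma\sqrt n})$. Its coefficients are polynomials in $s$, in
normalized zeta values at half-integers, and in Eisenstein series at the nome
$(\sqrt5-3)/2$. We compute the first four corrections and confirm the prediction.
We also prove that for every real $s>1/2$ all nonzero eigenvalues are simple, alternate
in sign and decrease strictly in modulus.
\end{abstract}
\maketitle
\tableofcontents

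\section*{Sources of the argument}

\noindent\textbf{Starting point}.
This paper builds on the work of Alkauskas \cite{Alk}. The expansion around the
digit-one branch and its realization by Laguerre polynomials come from there. So do
two devices of Section~\ref{sec:simple}: the signed min--max bound, and the inequality
$e^{-x/c}\le c/(x+c)$, which leads to a tridiagonal form \cite[\S\S5.2, 5.3]{Alk}.

\noindent\textbf{Other borrowed ideas}.
The Bessel kernel is due to Babenko \cite{Bab} and Mayer \cite{May}.
Appendix~\ref{app:RH} applies the Deift--Zhou method \cite{DZ} to the Riemann--Hilbert
problem of Fokas, Its and Kitaev \cite{FIK}, following \cite{DKMVZ,KMVV,Van}.
Formula \eqref{eq:Gres} is an instance of the principle that the resolvent of an
integrable operator can be read from a Riemann--Hilbert problem \cite{IIKS}.
Eisenstein series enter through a free-fermion sum, as in \cite{BO}.

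\noindent\textbf{Computation}.
No proof depends on a computer. The decimals in Section~\ref{sec:simple} are values of
short algebraic expressions.

\section{The operator and the open questions}
\subsection{Background}
Let $V$ be the disc algebra of $\{|z-1|<3/2\}$. For $\Re s>1/2$ and $f\in V$ put
\[
(\Lop_sf)(z)=\sum_{m\ge1}\frac1{(z+m)^{2s}}\,f\Big(\frac1{z+m}\Big).
\]
The operator $\Lop_1$ governs the Gauss--Kuzmin problem, and $\det(I-\Lop_s^2)$ is the
Selberg zeta function of the modular group. Let $\lambda_1(s),\lambda_2(s),\dots$ be
the nonzero eigenvalues, listed with algebraic multiplicity in order of non-increasing
modulus. We use three results of Mayer \cite{May}.
\begin{enumerate}[label=(M\arabic*)]
\item The family $\Lop_s$ is nuclear of order zero and continues meromorphically to
$\C$, with simple poles at $\mathcal P=\{\frac12,0,-\frac12,-1,\dots\}$. The residue at
$\frac12$ is $f\mapsto\frac12f(0)$. The determinant
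$\det(I-z\Lop_s)=\prod_n(1-z\lambda_n(s))$ is holomorphic for $s\notin\mathcal P$.
\item For real $s>1/2$, the $\lambda_n(s)$ are the nonzero eigenvalues, with
multiplicity, of the selfadjoint trace-class operator on $L^2(0,\infty)$ with kernel
$J_{2s-1}(2\sqrt{tt'})/\sqrt{(e^t-1)(e^{t'}-1)}$.
\item For real $s>1/2$ one has $\lambda_1(s)>|\lambda_2(s)|$.
\end{enumerate}
Throughout, $\phi=\frac{1+\sqrt5}2$, $\rho=-\phi^{-2}$ and $c=\sqrt5$.

\subsection{Previous results}
For $s=1$ it was conjectured that the eigenvalues are simple \cite{BY}, that their
signs alternate \cite{MR}, and that $\lambda_n/\lambda_{n+1}\to-\phi^2$ \cite{FV}.
Nisoli \cite{Nis} certified the first fifty eigenvalues. Alkauskas
\cite[Theorem~1]{Alk} proved all three conjectures, using a computer certificate for
$n\le15$. He also showed that
\begin{equation}\label{eq:alk}
(-1)^{n+1}\phi^{2n}\lambda_n(1)=1+\frac C{\sqrt n}+\frac{d(n)}n,\qquad
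C=\frac{5^{1/4}\zeta(3/2)}{2\sqrt\pi},
\end{equation}
with $d(n)$ bounded, and stated without proof that $d(n)\to\frac12C^2-\frac14$. To our
knowledge \eqref{eq:alk} is the best asymptotic result so far. For general $s$ we know
only of exponential upper bounds, such as those of \cite{BJ}. Three questions remain.
\begin{enumerate}[label=(\roman*)]
\item \textsf{Higher terms}. Does \eqref{eq:alk} extend to all orders, and with what
coefficients?
\item \textsf{Complex parameter}. How does $\lambda_n(s)$ behave for other $s$?
\item \textsf{Simplicity}. Do the simplicity and sign laws hold for all real $s>1/2$?
\end{enumerate}

\section{Main results and plan of the proofs}
\subsection{The complete expansion}
For $k\in\Z$ put
\[
m_k=\frac1\pi\,\Gamma\big(k+\tfrac12\big)\,c^{k+1/2}\,\zeta\big(k+\tfrac32\big),
\]
so that $m_0=2C$. Let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$,
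evaluated at the nome $\rho$. In terms of the Fibonacci numbers $F_k$,
\[
S:=\frac{1-E_2}{24}=\sum_{j,k\ge1}j\rho^{jk}
=\frac15\sum_{k\ge1}\frac{(-1)^k}{F_k^2}=-0.033507\ldots
\]

\begin{maintheorem}[Complete asymptotics]\label{thm:main}
There are polynomials $b_1(s),b_2(s),\dots$, with coefficients in
$\Q[E_2,E_4,E_6,\,m_k\ (k\in\Z)]$, that have the following property. For each compact
subset of $\C\setminus\mathcal P$ there are $K$ and $n_0$ such that, for $s$ in this
set and $n\ge n_0$, the eigenvalue $\lambda_n(s)$ is algebraically simple, no other
eigenvalue has the same modulus, and for every $M\ge1$
\begin{equation}\label{eq:main}
\lambda_n(s)=(-1)^{n+1}\phi^{-2\kappa}
\exp\Big(\sum_{r=1}^{M-1}\frac{b_r(s)}{\kappa^{r/2}}+\vartheta\Big),
\qquad |\vartheta|\le\frac{K^MM!}{n^{M/2}},
\end{equation}
where $\kappa=n+s-1$. The first four polynomials are
\begin{align*}
b_1&=\frac{m_0}2,&
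b_3&=\frac{m_1}{16}+\frac{(4s-3)(4s-5)}{64}\,m_{-1},\\
b_2&=\frac34-s,&
b_4&=\frac{1-16S}{64}\,m_0^2+\frac{(4s-3)(4s-5)}{256}\,m_{-1}^2 .
\end{align*}
\end{maintheorem}

Taking $M=\lfloor\sqrt n/(eK)\rfloor$ gives $\lambda_n(s)$ with relative error
$O(e^{-\gamma\sqrt n})$ for some $\gamma>0$. We do not prove that this rate is optimal.
For $s=1$ we have $b_3=0.061865\ldots$ and $b_4=0.111844\ldots$, and expanding the
exponential gives the following.

\begin{corollary}
The function $d(n)$ in \eqref{eq:alk} satisfies
\[
d(n)=\frac{\sqrt5}{8\pi}\zeta\Big(\frac32\Big)^2-\frac14
+\frac{0.00940\ldots}{\sqrt n}+\frac{0.12091\ldots}{n}+O(n^{-3/2}).
\]
Moreover
$\lambda_n(1)/\lambda_{n+1}(1)=-\phi^2\big(1+\frac C2n^{-3/2}-\frac14n^{-2}+O(n^{-5/2})\big)$.
\end{corollary}

Table~\ref{tab} compares the four terms with Sebah's numerical data, as reported in
\cite{Alk}.
\begin{table}[htbp]
\centering
\begin{tabular}{rccc}
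\toprule
$n$&$\log|\phi^{2n}\lambda_n(1)|$&$\sum_{r\le4}b_r(1)n^{-r/2}$&difference\\
\midrule
10&0.32712927&0.32655103&$5.8\cdot10^{-4}$\\
24&0.21528687&0.21524412&$4.3\cdot10^{-5}$\\
150&0.08834829&0.08834815&$1.4\cdot10^{-7}$\\
\bottomrule
\end{tabular}
\caption{The expansion at $s=1$.}\label{tab}
\end{table}

\subsection{Simplicity for real parameters}
\begin{maintheorem}[Simplicity and signs]\label{thm:simple}
Let $s>1/2$ be real. Every nonzero eigenvalue of $\Lop_s$ is algebraically simple, and
for all $n\ge1$
\[
(-1)^{n+1}\lambda_n(s)>\phi^{-2(n+s-1)},\qquad |\lambda_n(s)|>|\lambda_{n+1}(s)|.
\]
\end{maintheorem}
The threshold $1/2$ is sharp. By (M1), $\lambda_1(s)\sim1/(2s-1)$ as $s\to\frac12$, so
the sign law fails just to the left of $\frac12$.

\subsection{Ideas of the proofs}
In a Laguerre basis $\Lop_s$ becomes $\phi^{-2s}A\mathbf D$, where
$\mathbf D=\diag(1,\rho,\rho^2,\dots)$ and $A$ is multiplication by
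$(1-e^{-x/c})^{-1}$. For Theorem~\ref{thm:simple} we compare $A$ with a tridiagonal
form. This form is monotone in $s$ and in the index, so three numerical inequalities
cover all cases.

For Theorem~\ref{thm:main} we do not sum over the digits as in \cite{Alk}. Near its
$n$th zero, the Fredholm determinant factors into a Hankel determinant and a
determinant close to $1$. Both are controlled by the polynomials orthogonal for the
weight $x^{2s-1}e^{-x}/(1-e^{-x/c})$. Basor, Chen and Widom \cite{BCW} studied such
Hankel determinants for smooth perturbations of the Laguerre weight, up to the constant
term. Here the perturbation has a pole at the origin, the exponent is complex, and all
orders are needed. The analysis is carried out in the appendices.

The letters $K$ and $\gamma$ denote large and small positive constants. They may change
from line to line and are locally uniform in $s\notin\mathcal P$.

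\section{Proof of simplicity}\label{sec:simple}
\subsection{The Laguerre model}
Let $s\notin\mathcal P$ and put
\[
\nu=2s-1,\qquad a(x)=\frac1{1-e^{-x/c}},\qquad w_0=x^\nu e^{-x},\qquad w=aw_0 .
\]
We shall integrate functions $x^{\nu-1}F(x)$ with $F$ holomorphic at $0$. For
$\Re\nu\le0$ such integrals are defined by analytic continuation in $\nu$, that is, by
integrating the Taylor series of $F$ termwise near $0$.

The polynomials $\ell_k=(k!/\Gamma(k+\nu+1))^{1/2}L_k^{(\nu)}$, $k\ge0$, satisfy
$\int_0^\infty\ell_i\ell_kw_0=\delta_{ik}$ and
\begin{equation}\label{eq:rec}
x\ell_k=-\beta_{k+1}\ell_{k+1}+(2k+\nu+1)\ell_k-\beta_k\ell_{k-1},\qquad
\beta_k=\sqrt{k(k+\nu)} .
\end{equation}
We choose the square roots so that $\beta_k\sim k$. Apply Cauchy's estimate on
$|t|=e^{-\eta/2}$ to
$\sum_kL_k^{(\nu)}(x)e^{-x/2}t^k=(1-t)^{-\nu-1}\exp(-\frac x2\frac{1+t}{1-t})$.
For every $\eta>0$ this gives
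\begin{equation}\label{eq:lag}
|\ell_k(x)e^{-x/2}|\le K_\eta e^{\eta k-\gamma_\eta|x|}
\end{equation}
within distance $3$ of the sector $|\arg x|\le\gamma_\eta$. Hence the symmetric matrix
$A_{ik}=\int_0^\infty\ell_i\ell_kw$ satisfies $|A_{ik}|\le K_\eta e^{\eta(i+k)}$.
After conjugation by $\diag(\phi^{-k})$, the matrix $A\mathbf D$ therefore has summable
entries. Determinants of infinite matrices are understood in this sense.

\begin{lemma}\label{lem:model}
For $s\notin\mathcal P$ we have $\det(I-z\Lop_s)=\det(I-z\phi^{-2s}A\mathbf D)$. For
real $s>1/2$, the numbers $\phi^{2s}\lambda_n(s)$ are the nonzero eigenvalues of the
operator
\[
\mathcal T=\sum_{k\ge0}\rho^k\langle\,\cdot\,,a^{1/2}\ell_k\rangle\,a^{1/2}\ell_k
\qquad\text{on }L^2(w_0\dd x).
\]
\end{lemma}
\begin{proof}
Let $s>1/2$. The Hille--Hardy formula \cite[18.18.27]{DLMF} at the point $\rho$ reads
\[
\sqrt{w_0(x)w_0(x')}\sum_{k\ge0}\rho^k\ell_k(x)\ell_k(x')
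=\frac{\phi^{2s}}c\,e^{-(x+x')/2c}J_\nu\Big(\frac{2\sqrt{xx'}}c\Big).
\]
The substitution $x=ct$ identifies $\phi^{-2s}\mathcal T$ with the operator in (M2).
Since $A$ is the Gram matrix of the vectors $a^{1/2}\ell_k$, we have
$\det(I-z\mathcal T)=\det(I-zA\mathbf D)$. Both determinants in the statement are
holomorphic in $s\notin\mathcal P$, so they agree everywhere.
\end{proof}

\subsection{Min--max bounds}
For the rest of this section $\nu>0$. For $j\ge0$ let $\mu_j$ be the
$(\lfloor j/2\rfloor+1)$th largest eigenvalue of $(-1)^j\mathcal T$. The vectors
$a^{-1/2}f$, with $f=\sum f_i\ell_i\in L^2(w_0\dd x)$ real, are dense in the real
Hilbert space. On them the Rayleigh quotient of $(-1)^j\mathcal T$ equals
\begin{equation}\label{eq:ray}
\phi^{-2j}\sum_{i\ge0}\rho^{i-j}f_i^2\Big/\langle a^{-1}f,f\rangle .
\end{equation}
Test this on the span of the $\ell_i$ with $i\le j$ and $i\equiv j\pmod2$. As
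$a^{-1}<1$, we get
\begin{equation}\label{eq:lower}
\mu_j>\phi^{-2j}.
\end{equation}
So the nonzero spectrum of $\mathcal T$ consists of the numbers $(-1)^j\mu_j$, and it
remains to show $\mu_j>\mu_{j+1}$.

\begin{lemma}\label{lem:upper}
If $j\ge3$, or if $j=2$ and $\nu\ge2$, then $\mu_j\le\phi^{-2j+2}$. For every $\nu>0$,
$\mu_2\le\frac{10}3\phi^{-4}$.
\end{lemma}
\begin{proof}
Let $j\ge2$, let $\theta$ be $\phi^{-2}$ or $3/10$, and put $t_i=\theta\rho^{i-j}$.
Call $i$ \emph{frozen} if $i<j$ and $i\equiv j\pmod 2$. There are $\lfloor j/2\rfloor$
frozen indices. By \eqref{eq:ray} and the min--max principle,
$\mu_j\le\phi^{-2j}/\theta$ provided that
\begin{equation}\label{eq:need}
\langle a^{-1}f,f\rangle\ge\sum_it_if_i^2
\qquad\text{whenever $f_i=0$ for all frozen $i$.}
\end{equation}
We have $a^{-1}\ge x/(x+c)$. With $g=cf/(x+c)=\sum g_i\ell_i$ this gives
\[
\langle a^{-1}f,f\rangle\ge\sum_i(f_i-g_i)^2+c^{-1}\langle xg,g\rangle .
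\]
If $i$ is not frozen, then $t_i<1$ and
$(f_i-g_i)^2-t_if_i^2\ge-t_ig_i^2/(1-t_i)$. Put $U_i=c$ for frozen $i$ and
$U_i=-ct_i/(1-t_i)$ otherwise. Polynomials are dense in $L^2((1+x^2)w_0\dd x)$. Hence,
by \eqref{eq:rec}, it suffices to prove for finitely supported $(g_i)$ that
\begin{equation}\label{eq:form}
\sum_{i\ge1}\beta_i(g_i-g_{i-1})^2+\sum_{i\ge0}(d_i+U_i)g_i^2\ge0,
\qquad d_i=2i+\nu+1-\beta_i-\beta_{i+1}.
\end{equation}
Since $0\le\partial\beta_i/\partial\nu\le\frac12$, both $\beta_i$ and $d_i$ increase
with $\nu$. In particular $\beta_i\ge i$ and $d_i\ge0$.

We eliminate the variables other than $g_j$ by means of
\[
Ux^2+\beta(x-x')^2\ge(U*\beta)\,x'^2,\qquad
U*\beta:=\frac{U\beta}{U+\beta}\qquad(U+\beta>0).
\]
All $U_i$ with $i<j$ are positive. So the indices to the left of $j$ contribute at
least $L g_j^2$, where $L=\big((c*\beta_{j-1})+U_{j-1}\big)*\beta_j$.

To the right of $j$, the number $U_{j+k}$ is positive for odd $k$ and negative for even
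$k$. For even $k\ge2$ we have $\beta_{j+k}\ge4$, $|U_{j+k}|<0.14$, and
\[
\frac{|U_{j+k}|}{U_{j+k-1}}\le\phi^{-2}\,\frac{1+\phi^{-4}}{1-\phi^{-6}}<0.47 .
\]
Thus $U_{j+k}*\beta_{j+k}\ge-\frac12U_{j+k-1}$, and each negative term is absorbed by
its left neighbour. The indices to the right of $j$ therefore contribute at least
$L'g_j^2$, where $L'=(\frac12U_{j+1})*3$. It remains to check that
$L+L'+d_j\ge-U_j$. The following bounds do this.
\[
\begin{array}{l|c|c|c|c|c|c}
\text{case}&\theta&(\beta_{j-1},\beta_j)\ge&L>&L'>&d_j\ge&-U_j<\\ \hline
j\ge3&\phi^{-2}&(2,3)&1.260&0.135&0&1.382\\
j=2,\ \nu\ge2&\phi^{-2}&(\sqrt3,\sqrt8)&1.203&0.135&0.298&1.382\\
j=2&3/10&(1,2)&0.911&0.110&0&0.959
\end{array}
\]
Here $(U_{j-1},U_j,U_{j+1})$ is $(1.1180\ldots,-1.3819\ldots,0.2847\ldots)$ in the
first two rows and $(0.9836\ldots,-0.9583\ldots,0.2298\ldots)$ in the third.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:simple}}
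Lemma~\ref{lem:upper} and \eqref{eq:lower} give $\mu_{j-1}>\mu_j$ for $j\ge3$, and also
for $j=2$ if $\nu\ge2$. Let $\nu\le2$. The number
\[
H=\langle e^{-x/c}\ell_1,\ell_1\rangle
=\Big(1+\frac{\nu+1}5\Big)\Big(1+\frac1c\Big)^{-\nu-3}
\]
decreases with $\nu$ and equals $0.252\ldots$ at $\nu=2$. Taking $f=\ell_1$ in
\eqref{eq:ray}, we obtain
\[
\mu_1\ge\frac{\phi^{-2}}{1-H}>\frac43\phi^{-2}>\frac{10}3\phi^{-4}\ge\mu_2 .
\]
Finally $\mu_0>\mu_1$ by (M3). Hence
$\lambda_n(s)=(-1)^{n-1}\phi^{-2s}\mu_{n-1}$, and the theorem follows.\qed

\section{Proof of the complete expansion}
From now on $s\notin\mathcal P$ is complex and $n$ is large. We shall locate
$\lambda_{n+1}(s)$. Put
\[
N=n+\frac\nu2,\qquad \eps=N^{-1/2},\qquad \kappa=N+\frac12=n+s,\qquad y=\frac xN,
\]
and let $\ring=\Q[\nu,\,m_k\ (k\in\Z)]$.

\subsection{Expansions with factorial bounds}
A sequence $X_n$ in a Banach space \emph{has the expansion} $\sum_{r\ge0}X^{(r)}\eps^r$
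if, for all $r\ge0$, all $M\ge1$ and all $n\ge n_0$,
\begin{equation}\label{eq:gev}
\|X^{(r)}\|\le K^{r+1}r^r,\qquad
\Big\|X_n-\sum_{r<M}X^{(r)}\eps^r\Big\|\le K^{M+1}M^M|\eps|^M .
\end{equation}
A sequence is \emph{negligible} if it is $O(e^{-\gamma\sqrt n})$. It then has the
expansion $0$. If $X_n$ is bounded and the first inequality holds, the second is
automatic for $M>\gamma\sqrt n$, because $M|\eps|$ is then bounded below.

\begin{lemma}\label{lem:gev}
Suppose that $X_n$ has an expansion and that $F$ is a holomorphic map between Banach
spaces, defined near $X^{(0)}$. Then $F(X_n)$ has the expansion obtained by formal
substitution. An expansion in $\eps$ also gives one in $\kappa^{-1/2}$.
\end{lemma}
\begin{proof}
For complex $t$ with $|t|\le\gamma/M$, the polynomial
$X_{[M]}(t)=\sum_{r<M}X^{(r)}t^r$ stays in a ball on which $F$ is bounded and
Lipschitz. The first $M$ Taylor coefficients of $F(X_{[M]}(t))$ are those of the formal
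composition. Cauchy's estimate bounds the last of them by $K(M/\gamma)^{M-1}$. It
bounds the Taylor remainder by $K(M|t|/\gamma)^M$ when $|t|\le\gamma/2M$. Take $t=\eps$
and use the Lipschitz bound for $F(X_n)-F(X_{[M]}(\eps))$. For the last assertion,
apply the same estimate to $X_{[M]}\big(t(1-t^2/2)^{-1/2}\big)$ at $t=\kappa^{-1/2}$.
\end{proof}

We shall also keep track of degrees. Give the monomial $\eps^ry^lj^pk^{p'}$ the
\emph{weight} $p+p'-r-2l$. A formal series has weight at most $e$ if all its monomials
do. A $2\times2$ matrix of series is \emph{admissible} if its entries have weights at
most $\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$. Products of admissible
matrices are admissible.

\subsection{Orthogonal polynomials}
Rotate the path of integration to the ray $\ray=\{Ny:y\ge0\}$ and put
\[
\Cau f(x)=\frac1{2\pi}\int_\ray\frac{f(t)\dd t}{t-x},\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
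\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
We look for a column $\mathbf p=(p,\tilde p)^t$ of polynomials such that
\begin{equation}\label{eq:Y}
Y(x):=\big(\mathbf p,\ \Cau(\mathbf pw)\big)=\big(I+O(1/x)\big)x^{n\sigma_3},
\qquad x\to\infty .
\end{equation}
Then $p$ is monic of degree $n$ and orthogonal for $w$ to all lower degrees, while
$\tilde p$ is orthogonal to all degrees below $n-1$. Put $h=\int p^2w$. A superscript
$0$ marks the same objects for the weight $w_0$, so that $h^0=n!\,\Gamma(n+\nu+1)$.
Finally let
\[
\Omega=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
Q=(-1)^n\,\Omega\,(e/N)^{N\sigma_3},\qquad \Xi=QY(QY^0)^{-1}.
\]

\begin{proposition}\label{prop:RH}
For large $n$ the matrix $Y$ exists, $\det Y=1$, and the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Within distance $3$ of $\ray$, both $Q\mathbf p$ and $Q\mathbf p^0$ are
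$O\big(e^{K\sqrt n}(1+|x|)^K|e^{x/2}|\big)$.
\item Fix $0<\delta<1$. The matrix $\Xi$ has an expansion in $L^\infty$ of the circle
$|y|=\delta$. Its coefficients are rational functions of $y$ with poles only at $0$ and
$4$. Expanded in Laurent series at $y=0$, they form an admissible matrix with
coefficients in $\ring$.
\item We have $h^0=2\pi N(N/e)^{2N}\mathfrak h^2$, where $\mathfrak h=1+O(\eps^2)$ has
an expansion with coefficients in $\ring$. With $b_1,\dots,b_4$ as in
Theorem~\ref{thm:main},
\[
\log\frac h{h^0}=\frac{b_1}{\kappa^{1/2}}+\frac{b_2}\kappa+\frac{b_3}{\kappa^{3/2}}
+\frac{b_4+\frac14Sm_0^2}{\kappa^2}+O(\eps^5).
\]
\end{enumerate}
\end{proposition}
Parts (i) and (ii) are proved in Appendix~\ref{app:RH}, and part (iii) in
Appendix~\ref{app:norm}.

\subsection{The resolvent matrix}
The kernel
\[
\mathsf k(t,x)=\frac{\det(\mathbf p(x),\mathbf p(t))}{2\pi(t-x)}
\]
is a polynomial of degree less than $n$ in each variable. If $\deg f<n$, orthogonality
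gives $\int\mathsf k(t,x)f(t)w(t)\dd t=f(x)\det Y=f(x)$. So the block
$A_n=(A_{ik})_{i,k<n}$ is invertible, and
$\mathsf k(t,x)=\sum(A_n^{-1})_{ik}\ell_i(t)\ell_k(x)$.

Let $P_n$ be the projection on the indices below $n$. Put $B=A-I$ and
$G=B-BP_nA_n^{-1}P_nB$. Then $G$ is symmetric and
\begin{equation}\label{eq:Gdef}
(I+BP_n)G=B,\qquad 1+G_{nn}=h/h^0 .
\end{equation}
The second identity holds because both sides equal the Schur complement of $A_n$ in
$A_{n+1}$. With $\varpi=w-w_0$ we have
\begin{equation}\label{eq:Gint}
G_{ik}=\int\ell_i\ell_k\varpi
-\iint\ell_i(t)\,\mathsf k(t,x)\,\ell_k(x)\,\varpi(t)\varpi(x)\dd t\dd x .
\end{equation}
For $j,k\in\Z$ put $g_{jk}=G_{n+j,n+k}$, and $g_{jk}=0$ if an index is below $-n$.

\begin{proposition}\label{prop:g}
The matrix $g$ has an expansion in the Banach space with norm
$\sup_{j,k}|g_{jk}|\,1.3^{-|j|-|k|}$. The coefficient of $\eps^r$ is a symmetric
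polynomial in $j,k$ over $\ring$, of degree at most $r-1$. In particular $g=O(\eps)$.
\end{proposition}
\begin{proof}
\emph{Step 1: an exact formula.} Consider the vectors
\[
\mathbf f_k=Y\binom{\Cau(\ell_kw_0)}{-\ell_k}
=\mathbf f_k^+-\Cau(\mathbf p\,\ell_k\varpi).
\]
Here $\mathbf f_k^+$ is a polynomial, because $q\,\Cau f-\Cau(qf)$ is a polynomial
whenever $q$ is. In the asymptotic series at infinity,
$[x^{-m-1}]\mathbf f_k=\frac1{2\pi}\int t^m\mathbf p\,\ell_k\varpi$ for $m\ge0$. Since
$\det(\mathbf f_i,\mathbf p)=\ell_i$, we also have
\[
\det\big(\mathbf f_i^+(x),\mathbf p(x)\big)
=\ell_i(x)-\int\mathsf k(t,x)\ell_i(t)\varpi(t)\dd t .
\]
Multiply by $\ell_k\varpi$ and integrate. By \eqref{eq:Gint},
$G_{ik}=2\pi\sum_{m\ge0}\det([x^m]\mathbf f_i,[x^{-m-1}]\mathbf f_k)$.

Put $\mathbf u_j=\pm\sqrt{4\pi N}\,Q\mathbf f^0_{n+j}$, with one sign for all $j$.
These vectors are polynomials. As $\det Q=-1$, the last formula becomes
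\begin{equation}\label{eq:Gres}
g_{jk}=-\frac12\sum_{m\ge0}
\det\big([y^m]\,\Xi\mathbf u_j,\ [y^{-m-1}]\,\Xi\mathbf u_k\big),
\end{equation}
where $\Xi$ stands for its asymptotic series $I+\sum_{l\ge1}\Xi_ly^{-l}$ at infinity.

\emph{Step 2: the vectors $\mathbf u_j$.} The column $\mathbf p^0$ consists of the
monic Laguerre polynomial of degree $n$ and of $-2\pi\beta_n^2/h^0$ times that of
degree $n-1$. Using $\det Y^0=1$, and choosing the sign, we find
\[
\mathbf u_0=\mathfrak h^{-1}\binom1{-1},\qquad
\mathbf u_{-1}=-\frac{N\mathfrak h}{\beta_n}\binom11 .
\]
Put $\hat\beta_j=\beta_{n+j}/N=((1+j\eps^2)^2-\nu^2\eps^4/4)^{1/2}$. For $k\ge1$ the
functions $\Cau(\ell_kw_0)$ satisfy \eqref{eq:rec}. Hence, for $j>-n$,
\begin{equation}\label{eq:urec}
\hat\beta_{j+1}(\mathbf u_{j+1}-\mathbf u_j)-\hat\beta_j(\mathbf u_j-\mathbf u_{j-1})
=\big(2+(2j+1)\eps^2-\hat\beta_j-\hat\beta_{j+1}-y\big)\mathbf u_j .
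\end{equation}
In particular $\deg\mathbf u_j\le|j|$. The series $\hat\beta_j^{\pm1}$ have weight at
most $0$, and the bracket on the right has weight at most $-2$. Also
$\mathbf u_0-\mathbf u_{-1}=(2,0)^t+O(\eps^2)$. Solve \eqref{eq:urec} in powers of
$\eps$ and $y$ by summing twice over $j$. Each summation raises the weight by at most
one. So the coefficients are polynomials in $j\in\Z$ over $\ring$, and the two
components of $\mathbf u_j$ have weights at most $1$ and $0$.

Next regard $\eps$ in \eqref{eq:urec} as a free complex variable, and let
$|y|\le3\delta$ and $|\eps|^2\le\delta/(|j|+|\nu|+2)$. The transfer matrices between
$0$ and $j$ are then within $O(\delta)$ of the unipotent matrix
$\big(\begin{smallmatrix}2&-1\\1&0\end{smallmatrix}\big)$. Fix $\delta$ so small that,
in a suitable norm, they and their inverses have norm at most $1.1$. Their product is
holomorphic in $\eps$ and is $O(1.1^{|j|})$. By Cauchy's estimate its $r$th Taylor
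coefficient is at most
\[
K^{r+1}(|j|+1)^{r/2}\,1.1^{|j|}\le K'^{\,r+1}r^{r/2}\,1.2^{|j|}.
\]
The same bound, times $|\eps|^r$, holds for the $r$th remainder at $\eps=N^{-1/2}$ if
$|j|\le J:=\delta n/13$. For $|j|>J$ the ratio $(1.2/1.3)^{|j|}$ is negligible.
Therefore the family $(1.3^{-|j|}\mathbf 1_{|j|\le J}\,\mathbf u_j)_{j\in\Z}$ has an
expansion in $\ell^\infty(\Z;\mathcal W)$, where $\mathcal W$ is the Wiener algebra of
the circle $|y|=2\delta$.

\emph{Step 3: the coefficients $\Xi_l$.} The jump of $\Xi$ across $\ray$ is
$i\varpi\,QY\sigma_+(QY^0)^{-1}$, which involves only $Q\mathbf p$ and $Q\mathbf p^0$.
By Proposition~\ref{prop:RH}(i) it is $O(e^{K\sqrt n-ny/3})$ for $y\ge\delta$. For
$l\le\delta n/6$ and $y\ge\delta$ we have $y^l\le\delta^le^{n(y-\delta)/6}$. Cauchy's
formula therefore gives
\[
\Xi_l=\frac1{2\pi i}\oint_{|y|=\delta}\Xi\,y^{l-1}\dd y+O(\delta^le^{-\gamma n}),
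\qquad 1\le l\le\delta n/6 .
\]
By Proposition~\ref{prop:RH}(ii), the sum
$\Xi^\flat=I+\sum_{1\le l\le\delta n/6}\Xi_ly^{-l}$ has an admissible expansion in
$\mathcal W$, with coefficients in $\ring[1/y]$.

\emph{Step 4: conclusion.} Let $|j|,|k|\le J$. Formula \eqref{eq:Gres} involves only
$\Xi_l$ with $l\le|j|+|k|+1$, so $\Xi$ may be replaced by $\Xi^\flat$. The sum in
\eqref{eq:Gres} is a bounded bilinear form on $\mathcal W^2$. By Lemma~\ref{lem:gev},
this part of $g$ has an expansion.

For the other entries, Proposition~\ref{prop:RH}(i) and Cauchy's estimate give
\[
|\mathsf k(t,x)e^{-(t+x)/2}|\le e^{K\sqrt n}(1+|t|+|x|)^K
\]
within distance $2$ of $\ray$. With \eqref{eq:lag} and \eqref{eq:Gint} this yields
\begin{equation}\label{eq:crude}
|G_{ik}|\le K_\eta e^{K\sqrt n+\eta(i+k)} .
\end{equation}
Taking $\eta$ small compared with $\delta$, we see that the entries with
$\max(|j|,|k|)>J$ are negligible in our norm.

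Finally, the components of $\Xi^\flat\mathbf u_j$ have weights at most $1$ and $0$.
Extracting the coefficients of $y^m$ and $y^{-m-1}$ lowers the total weight by $2$. At
each order in $\eps$ only finitely many $m$ contribute. So $g_{jk}$ has weight at most
$-1$, which is the asserted degree bound.
\end{proof}

\subsection{The eigenvalue equation}
Put $z=\rho^{-n}e^{-v}$ and
\[
\omega_j(v)=\frac1{1-e^v\rho^{-j}}-\mathbf 1_{j<0},\qquad \omega=\diag(\omega_j).
\]
The diagonal matrix $-z\mathbf D(I-z\mathbf D)^{-1}$ equals $P_n+\omega$, where
$\omega_j$ stands in position $n+j$. Hence, by \eqref{eq:Gdef},
\[
I-zA\mathbf D=(I+BP_n)(I+G\omega)(I-z\mathbf D).
\]
By \eqref{eq:crude} we may take determinants:
\begin{equation}\label{eq:factor}
\det(I-zA\mathbf D)=\det A_n\cdot\det(I+g\omega)\cdot\prod_{k\ge0}(1-z\rho^k).
\end{equation}
On the circles $|z|=\phi^{2n\pm1}$ we have $|\omega_j|\le K\phi^{-2|j|}$. Since
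$1.3<\phi$, Proposition~\ref{prop:g} gives $\det(I+g\omega)=1+O(\eps)$ there. By the
argument principle, \eqref{eq:factor} has $n$ zeros inside the smaller circle and $n+1$
inside the larger one. So there is exactly one zero between them. It is simple, and by
Lemma~\ref{lem:model} it equals $\phi^{-2s}/\lambda_{n+1}(s)$.

For $|v|\le\frac12$, take the Schur complement at the index $0$ in
$\det(I+g\omega)$. Since $\omega_0=1/(1-e^v)$, the determinant \eqref{eq:factor}
vanishes exactly when
\begin{equation}\label{eq:eig}
e^v=1+g_{00}-\sum_{j\ne0}g_{0j}\omega_jg_{j0}
+\sum_{j,k\ne0}g_{0j}\omega_jg_{jk}\omega_kg_{k0}-\cdots .
\end{equation}
The right side is holomorphic in $(g,v)$ near $(0,0)$. By the implicit function
theorem, \eqref{eq:eig} has a solution $v=v(g)$, holomorphic near $g=0$, with $v(0)=0$.
Then
\[
\lambda_{n+1}(s)=\phi^{-2s}\rho^ne^{v}=(-1)^n\phi^{-2\kappa}e^{v}.
\]
By Proposition~\ref{prop:g} and Lemma~\ref{lem:gev}, $v$ has an expansion in
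$\kappa^{-1/2}$. This proves \eqref{eq:main}.

For $j\ge1$ we have $\omega_j=-\sum_{k\ge1}\rho^{jk}e^{-kv}$ and
$\omega_{-j}=\sum_{k\ge1}\rho^{jk}e^{kv}$. Solving \eqref{eq:eig} formally shows that
the $b_r$ are polynomials over $\ring$ in the sums
\begin{equation}\label{eq:sums}
\sum_{j\ne0}j^p\omega_j^{(l)}(0)=\big((-1)^p-(-1)^l\big)\sum_{j,k\ge1}j^pk^l\rho^{jk}.
\end{equation}
These vanish unless $p+l$ is odd. In that case the double sum is the value at $q=\rho$
of
\[
\Big(q\frac{\mathrm d}{\mathrm dq}\Big)^{\min(p,l)}\sum_{j,k\ge1}j^{|p-l|}q^{jk}.
\]
The Eisenstein series of even weight lie in $\Q[E_2,E_4,E_6]$, and this ring is closed
under $q\,\mathrm d/\mathrm dq$ \cite{Ram}. This proves the assertion about the
coefficients.

\subsection{The first four coefficients}
By the degree bound in Proposition~\ref{prop:g},
\[
g_{jk}=g_0+g_1(j+k)+g_2(j^2+k^2)+g_3jk+O(\eps^4),
\]
where $g_0=g_{00}=O(\eps)$, $g_1=O(\eps^2)$ and $g_2,g_3=O(\eps^3)$. By
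\eqref{eq:sums},
\[
\sum_{j\ne0}\omega_j=2Sv+O(v^3),\qquad
\sum_{j\ne0}j\omega_j=-2S+O(v^2),\qquad
\sum_{j\ne0}j^2\omega_j=O(v).
\]
As $v=O(\eps)$, the terms of \eqref{eq:eig} with at least two factors $\omega$ are
$O(\eps^5)$. We are left with
\begin{equation}\label{eq:eig2}
e^v=1+g_0-2Sg_0(g_0v-2g_1)+O(\eps^5).
\end{equation}

To find $g_1$, let a tilde denote the same quantities for $n+1$. By \eqref{eq:Gdef} and
Proposition~\ref{prop:RH}(iii),
\[
g_0=\tfrac12m_0\eps+O(\eps^2),\qquad
\Delta:=\tilde g_0-g_0=-\tfrac14m_0\eps^3+O(\eps^4).
\]
From \eqref{eq:Gdef} we also get $I+BP_{n+1}=(I+BP_n)(I+G(P_{n+1}-P_n))$, and hence
$(1+G_{nn})\tilde G_{n,n+1}=G_{n,n+1}$. This says that
\[
(1+g_0)(g_0+\Delta-g_1+g_2)=g_0+g_1+g_2+O(\eps^4).
\]
Therefore $2g_1=\Delta+g_0^2-\frac12g_0^3+O(\eps^4)=\Delta+g_0v+O(\eps^4)$. Now
\eqref{eq:eig2} gives
\[
v=\log(1+g_0)+2Sg_0\Delta+O(\eps^5)
=\log\frac h{h^0}-\frac{Sm_0^2}{4\kappa^2}+O(\eps^5).
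\]
Together with Proposition~\ref{prop:RH}(iii), this completes the proof of
Theorem~\ref{thm:main}.\qed

\appendix
\section{Asymptotics of the orthogonal polynomials}\label{app:RH}
We treat both weights at once. For $w$ put $\alpha=\nu-1$. For $w_0$ put $\alpha=\nu$,
and read $0$ for $\log(\pm a)$. In both cases $F=x^{-\alpha}w$ is holomorphic and has
no zeros in $|x|\le3$. Powers of $-x$ are defined by $(-x)^\beta=N^\beta(-y)^\beta$.
Subscripts $\pm$ denote limits from $\pm\Im y>0$.

\subsection{Scalar functions}
Let $\tau=(1-4/y)^{1/2}$, with cut $[0,4]$ and $\tau(\infty)=1$. Put
\[
\Phi_0=-\frac N2\int_0^y\tau=N\Big(\log\frac{\tau+1}{\tau-1}-\frac{y\tau}2\Big),
\qquad \Phi_4=\frac N2\int_4^y\tau ,
\]
so that $\Phi_0=-\Phi_4\mp\pi iN$ for $\pm\Im y>0$. The Szeg\H o function
\[
\xi(x)=\frac\tau{2\pi}\int_0^{4N}\frac{\log a(t)}{\sqrt{t(4N-t)}}\,\frac{\mathrm dt}{1-t/x}
\]
satisfies $\xi_++\xi_-=\log a$ for $0<y<4$. Write $\xi_\infty=\xi(\infty)$ and
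\[
\psi_0=\xi-\tfrac12\log(-a),\qquad \psi_4=\xi-\tfrac12\log a,\qquad
\Lambda=e^{\Phi_0+x/2-\xi}(-x)^{-\nu/2},
\]
where $\log(-a)=\log(xa)-\log(-x)$. The function $\Lambda$ is holomorphic off
$0\le y\le4$. On this cut $\Lambda_+\Lambda_-=1/w$, and at infinity
$\Lambda\sim(-x)^n(e/N)^Ne^{-\xi_\infty}$.

\begin{lemma}\label{lem:szego}
The function $\xi$ is bounded for $|x|\ge\frac12$, uniformly in $n$. For the weight $w$
the following also hold.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The function $\psi_4/\tau$ is holomorphic in $|y-4|\le\frac32$. This function,
and also $\xi/\tau$ on $|y|=\delta$ and at $y=\infty$, has the expansion
\begin{equation}\label{eq:xi}
\frac14\sum_{k,l\ge0}\binom{2k}k\frac{m_{k+l}}{16^k}\,\frac{\eps^{2k+2l+1}}{y^l}.
\end{equation}
\item The function $\psi_0/\sqrt{-x}$ is holomorphic in $|x|\le3$. It has an expansion
there in even powers of $\eps$, whose Taylor coefficients in $x$ lie in $\ring$. The
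leading term is $\frac12\sum_{l\ge1}m_{-l}x^{l-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near the respective endpoints, $\psi_0$ and $\psi_4$ change sign across the cut and
grow at most logarithmically. This gives the two statements on holomorphy.

Since $\log a(t)=\sum_{l\ge1}e^{-lt/c}/l$, we have
$\int_0^\infty t^{k-1/2}\log a(t)\dd t=\pi m_k$ for $k\ge0$. The corresponding absolute
integral along $\ray$ is at most $K^{k+1}k!$. If $x$ is close to the cut, we may move
the path away from $x$. This shows that $\xi$ is bounded, and that the range
$|t|>\gamma n$ contributes negligibly on the circles $|y|=\delta$ and
$|y-4|=\frac32$. In the remaining range, Taylor's formula in $t/N$ gives
\eqref{eq:xi}. The maximum principle completes (a).

For (b) write
\[
\frac{\xi}{\sqrt{-x}}=\frac1{2\pi}\int_0^{4N}\frac{\log a(t)}{\sqrt t}
\Big(\frac{4N-x}{4N-t}\Big)^{1/2}\frac{\mathrm dt}{t-x}.
\]
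The square root equals $1+(t-x)\eps^2\mathcal Q(\eps^2t,\eps^2x)$, where $\mathcal Q$
is holomorphic at the origin and has rational Taylor coefficients. The term with
$\mathcal Q$ is expanded as in (a). In the other term we extend the integral to
infinity, with a negligible error. For $X=-x>0$, its contribution to $\xi$ is then
\[
\frac1{4\pi i}\int_{\Re k=-1/4}\frac{-\pi}{\sin\pi k}\,m_k\,X^{-k-1/2}\dd k ,
\]
with $m_k$ defined for complex $k$ by the same formula as before. Move the contour to
the left. The pole at $k=-l$ gives $\frac12\sqrt X\,m_{-l}x^{l-1}$. The poles of $m_k$
give only $\log X$ and integer powers of $X$. By the holomorphy just proved, these
cancel against $\frac12\log(-a)$.
\end{proof}

Put $\Theta=\Phi_0-\psi_0$ and $W=((-x)^\alpha F)^{1/2}$, so that $\Lambda W=e^\Theta$.
In $|x|\le3$ the function $\eps\Theta/\sqrt{-x}=2+O(\eps)$ is holomorphic. Near $y=4$
we have $\Lambda w^{1/2}=(-1)^ne^{-\Phi_4-\psi_4}$, and $f=(\frac32\Phi_4)^{2/3}$ is
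holomorphic with a simple zero.

\subsection{The parametrix}
Let $\Sigma$ consist of the circles $|x|=1$ and $|y-4|=1$, the two segments on
$\arg y=\pm\frac18$ that join them, and the half-line $y\ge5$. The \emph{lens} is the
region between the two segments. Outside the two discs put
\[
\Psi=\tau^{\sigma_3/2}\,\Omega\,\Lambda^{\sigma_3},
\]
multiplied on the right by
$\big(\begin{smallmatrix}1&0\\ \mp i/w&1\end{smallmatrix}\big)$ in the half
$\pm\Im y>0$ of the lens. In the two discs put, respectively,
\begin{align*}
\Psi&=\tau^{\sigma_3/2}\sqrt{\pi\Theta}
\begin{pmatrix}\BI_\alpha(\Theta)&\BK_\alpha(\Theta)/\pi\\
\BI'_\alpha(\Theta)&\BK'_\alpha(\Theta)/\pi\end{pmatrix}W^{-\sigma_3},\\
\Psi&=(-1)^n\sqrt{2\pi}\,\tau^{\sigma_3/2}e^{-\psi_4\sigma_1}f^{-\sigma_3/4}
\begin{pmatrix}-\Ai'&\frac12(\Bi'\mp i\Ai')\\ \Ai&-\frac12(\Bi\mp i\Ai)\end{pmatrix}
\!(f)\;w^{-\sigma_3/2}.
\end{align*}
Here $\BI_\alpha,\BK_\alpha$ are the modified Bessel functions, and the upper signs
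refer to $\Im y>0$. We have $\det\Psi=-1$ and
\begin{equation}\label{eq:jump}
\Psi_+=\Psi_-(I+iw\sigma_+)\qquad(0<y<5).
\end{equation}
In the lens this follows from $\tau_+^{1/2}=i\tau_-^{1/2}$ and $\Lambda_+\Lambda_-=1/w$.
In the second disc it holds because
$\tau^{\sigma_3/2}e^{-\psi_4\sigma_1}f^{-\sigma_3/4}$ is holomorphic. In the first disc
more is true. Let
\[
\chi=-\frac{(-x)^\alpha}{2\sin\pi\alpha}\quad(\alpha\notin\Z),\qquad
\chi=-\frac{x^\alpha\log(-x)}{2\pi}\quad(\alpha=0,1,\dots).
\]
The series for $\BI_\alpha$ and $\BK_\alpha$ show that $\Psi(I-F\chi\sigma_+)$ is
holomorphic in $|x|<1$. Likewise $\Cau(qw)-qF\chi$ is holomorphic at $0$ for every
polynomial $q$. This is clear for $\Re\alpha>-1$ and follows in general by
continuation in $\alpha$.

On the two segments $|\arg(\Phi_0/N)|\le\frac\pi2-\gamma$. Indeed, $\Re(\Phi_0/N)$
vanishes on $[0,4]$ and increases with $|\Im y|$, and $\Phi_0\sim2N\sqrt{-y}$ at $0$.
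Hence $1/(w\Lambda^2)$ is negligible there. On the half-line,
$w\Lambda^2=O(e^{-\gamma|x|})$.

On the circles write $\Psi_{\rm in}=J_0\Psi_{\rm out}$ and
$\Psi_{\rm in}=J_4\Psi_{\rm out}$, respectively. We use the classical series
\begin{align*}
\BK_\alpha(t)&\sim\sqrt{\pi/2t}\,e^{-t}\,\mathsf a(t),&
-\BK_\alpha'(t)&\sim\sqrt{\pi/2t}\,e^{-t}\,\mathsf b(t),\\
\Ai(f)&\sim\frac{e^{-\Phi_4}}{2\sqrt\pi f^{1/4}}\,\mathsf u(-\Phi_4),&
-\Ai'(f)&\sim\frac{f^{1/4}e^{-\Phi_4}}{2\sqrt\pi}\,\mathsf v(-\Phi_4).
\end{align*}
Here $\mathsf a(t)=1+\mathsf a_1/t+\cdots$, and similarly for the others, with
\[
\mathsf a_1=\frac{4\alpha^2-1}8,\qquad \mathsf u_1=\frac5{72},\qquad
\mathsf v_1=-\frac7{72}.
\]
All coefficients lie in $\Q[\alpha]$. The $M$th coefficient is $O(K^MM!)$, and the
remainder after $M$ terms is $O(K^MM!\,|t|^{-M})$. This holds for
$|\arg t|\le\frac54\pi$ in the Bessel case, and for $|\arg f|\le\pi-\gamma$, with
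$t=\Phi_4$, in the Airy case \cite[\S\S10.40(iii), 9.7(iv)]{DLMF}.

In the lens, the triangular factor replaces $\BI_\alpha$ and $\Ai$ in the first columns
by
\[
\BI_\alpha\pm\tfrac i\pi e^{\mp\pi i\alpha}\BK_\alpha
=\pm\tfrac i\pi\BK_\alpha(\Theta e^{\pm\pi i}),\qquad
\tfrac12(\Ai\mp i\Bi)=e^{\mp\pi i/3}\Ai(fe^{\pm2\pi i/3}).
\]
On the rest of the circle $|x|=1$, the first replacement makes a negligible relative
change. Also $\Bi\mp i\Ai=2e^{\mp\pi i/6}\Ai(fe^{\mp2\pi i/3})$. So the series apply on
the whole of both circles. Denoting even and odd parts by subscripts, we obtain
\begin{align}
J_0&=\tau^{\sigma_3/2}
\begin{pmatrix}\mathsf a_{\rm e}&-\mathsf a_{\rm o}\\-\mathsf b_{\rm o}&\mathsf b_{\rm e}\end{pmatrix}
\!(\Theta)\;\tau^{-\sigma_3/2},\label{eq:J0}\\
J_4&=\tau^{\sigma_3/2}e^{-\psi_4\sigma_1}
\begin{pmatrix}\mathsf v_{\rm e}&-\mathsf v_{\rm o}\\-\mathsf u_{\rm o}&\mathsf u_{\rm e}\end{pmatrix}
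\!(\Phi_4)\;e^{\psi_4\sigma_1}\tau^{-\sigma_3/2},\label{eq:J4}
\end{align}
up to negligible errors, if all series are cut after $\lfloor\gamma\sqrt n\rfloor$
terms. From now on $J_0$ and $J_4$ denote these truncated matrices. They are
holomorphic in the annuli $\frac12\le|x|\le2$ and $\frac12\le|y-4|\le\frac32$.

\subsection{Removing the jumps}
Write $\hat X=\eps^{\sigma_3/2}X\eps^{-\sigma_3/2}$. The truncated sum
$\sum\mathsf a_k\eps^kt^k$ has an expansion as a bounded holomorphic function of $t$ on
a fixed disc, and so do the other three sums. Moreover
$\eps\tau=2(1-\eps^2x/4)^{1/2}/\sqrt{-x}$. By Lemmas~\ref{lem:gev}
and~\ref{lem:szego}, the matrices $\hat J_0=I+O(\eps)$ and $J_4=I+O(\eps^2)$ have
expansions on their annuli. Each coefficient extends meromorphically to the disc, with
a pole only at the centre and with Laurent coefficients in $\ring$.

In the Wiener algebra of a circle, every matrix near $I$ factors as $H\Pi$, where $H$
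is holomorphic inside, $\Pi$ is holomorphic outside, and $\Pi(\infty)=I$. By the
inverse function theorem the factors are near $I$ and depend holomorphically on the
matrix. Their expansions are found recursively by taking principal parts.

First factor $\hat J_0=\hat H_0\hat\Pi_0$ on $|x|=1$. The coefficients of $\hat\Pi_0$
lie in $\ring[1/x]$. Substituting $1/x=\eps^2/y$, we see that $\Pi_0=I+O(\eps^2)$ has
an admissible expansion for $|y|\ge\delta$. Next factor
$\Pi_0J_4\Pi_0^{-1}=H_4\Pi_4$ on $|y-4|=1$. Then $\Pi_4=I+O(\eps^2)$ has coefficients
in $\ring[1/(y-4)]$, so it is admissible too. Define
\[
R=\Pi_4H_0^{-1}\ \ (|x|<1),\qquad R=H_4^{-1}\Pi_0\ \ (|y-4|<1),\qquad
R=\Pi_4\Pi_0\ \ \text{elsewhere}.
\]
Then $R^{\pm1}=O(\sqrt n)$, and $R_{\rm out}=R_{\rm in}J$ on each circle, with $J=J_0$
or $J_4$.

We now seek $\mathcal E$, holomorphic off $\Sigma$ with $\mathcal E(\infty)=I$, such
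that $\mathcal ER\Psi$ has the jump \eqref{eq:jump} on all of $\ray$ and no other jump.
By the estimates above, the jump matrix required of $\mathcal E$ differs from $I$ by a
negligible amount in $L^1\cap L^\infty(\Sigma)$. It continues analytically to a
neighbourhood of fixed width of each arc, with the same bound. The Cauchy operators on
$L^2(\Sigma)$ are bounded uniformly in $n$, since $\Sigma$ consists of five circles,
segments and half-lines. Under these conditions the small-norm theorem
\cite[\S7]{DKMVZ} gives a solution $\mathcal E$. Moreover $\mathcal E-I$ is uniformly
negligible, and so is its coefficient of $1/x$ at infinity.

Define $Y$ by
\begin{equation}\label{eq:QY}
QY=e^{\xi_\infty\sigma_1}\,\mathcal ER\Psi .
\end{equation}
Then $Y=(I+O(1/x))x^{n\sigma_3}$ at infinity. Its first column is entire, so it is a
polynomial $\mathbf p$. The second column minus $\Cau(\mathbf pw)$ has no jump, is
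holomorphic at $0$, and tends to zero at infinity. Hence it vanishes, and \eqref{eq:Y}
holds. Similarly $\det Y$ is entire, so it equals $1$.

\subsection{Proof of Proposition \ref{prop:RH}(i) and (ii)}
On the cut $\Re\Phi_0=O(1)$, and on $y\ge4$ it is bounded above. For $|x|\ge\frac12$ we
have $|\mathrm d\Phi_0/\mathrm dx|=|\tau|/2\le K\sqrt n$. So, for $|x|\ge1$ within
distance $3$ of $\ray$, we get $\Re\Phi_0\le K\sqrt n$, and also
$\Re\Phi_0\ge-K\sqrt n$ if $\Re y\le4$. Insert this in the first column of
\eqref{eq:QY}, using the standard bounds for $\Ai$ and $\Ai'$ in the second disc. This
gives (i) for $|x|\ge1$, and the maximum principle gives it for $|x|<1$.

On $|y|=\delta$, formula \eqref{eq:QY} for the two weights yields
\[
\Xi=e^{\xi_\infty\sigma_1}\,\Pi_4\Pi_0
\begin{pmatrix}\cosh\xi&-\tau\sinh\xi\\-\tau^{-1}\sinh\xi&\cosh\xi\end{pmatrix}
(\Pi_4^0\Pi_0^0)^{-1}
\]
up to a negligible error. In the lens the two triangular factors add a term
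$O(e^{-2\Re\Phi_0}|a-1|)$, which is negligible because $\Re\Phi_0\ge-K$ there. By
\eqref{eq:xi}, $\xi/\tau$ and $\xi_\infty$ have weight at most $-1$, while
$\tau^2=1-4/y$ has weight $2$. So every factor has an admissible expansion of the
required form. This proves (ii).\qed

\section{The norm of the orthogonal polynomial}\label{app:norm}
We prove Proposition~\ref{prop:RH}(iii). Write $R=I+R_1/y+\cdots$ at infinity and put
\[
\mathfrak l(X)=-(\Omega X\Omega)_{12}=\tfrac12(X_{12}-X_{21}+X_{22}-X_{11}).
\]
We have $Y_{12}\sim-\frac h{2\pi}x^{-n-1}$ and $\tau^{\sigma_3/2}=I-\sigma_3/y+\cdots$.
So \eqref{eq:QY} gives, up to a negligible relative error,
\begin{equation}\label{eq:h}
h=2\pi N(N/e)^{2N}e^{2\xi_\infty}\big(1+\mathfrak l(R_1)\big).
\end{equation}
For the weight $w_0$ this proves the statement about $\mathfrak h$. Below, a
\emph{plain term} is $\eps^4$ times a quantity that depends only on $\alpha$ and
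possibly on $y$, and is given by the same formula for both weights.

\subsection{The endpoint $0$}
Expand $\hat\Pi_0$ multilinearly in the terms of \eqref{eq:J0}, and group the result by
the total order $k$ in $1/\Theta$. The group of order $k$ is $O(\eps^k)$ and vanishes
at $x=\infty$. It is diagonal for even $k$ and off-diagonal for odd $k$. Its leading
coefficient is obtained by setting $\Theta=2\sqrt{-x}/\eps$ and $\eps\tau=2/\sqrt{-x}$,
so it depends only on $\alpha$ and $x$.

For $|y|\ge\delta$, this group contributes $O(\eps^{k+2})$ to $\Pi_0$ if $k$ is even,
and $O(\eps^{k+1})$ if $k$ is odd. Hence the groups with $k\ge2$ give a plain term plus
$O(\eps^5)$. The group $k=1$ is the principal part of
$-\mathsf a_1\tau\Theta^{-1}\sigma_+$, because $1/(\tau\Theta)$ is holomorphic at $0$.
It equals
\[
\frac{\mathsf a_1\eps^2}{\theta_0\,y}\,\sigma_+,\qquad
\theta_0=\frac{\eps\Theta}{2\sqrt{-x}}\Big|_{x=0}=1-\frac{m_{-1}}4\eps+O(\eps^3),
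\]
by Lemma~\ref{lem:szego}(b). Its contribution to $\mathfrak l(R_1)$ is
$\mathsf a_1\eps^2/(2\theta_0)$.

\subsection{The endpoint $4$}
Up to a plain term and $O(\eps^5)$, the matrix $\Pi_4-I$ is the principal part at $y=4$
of the first-order term of \eqref{eq:J4}. That term is
\[
\frac1{72\Phi_4}\begin{pmatrix}6\sinh2\psi_4&\tau(1+6\cosh2\psi_4)\\
\tau^{-1}(1-6\cosh2\psi_4)&-6\sinh2\psi_4\end{pmatrix}.
\]
Take $\tau$ as local coordinate, so that $y=4/(1-\tau^2)$. Then
\[
\frac{\mathrm dy}{\Phi_4}=\frac{6\eps^2}{\tau^2}\Big(1+\frac45\tau^2+\cdots\Big)\dd\tau,
\qquad \psi_4=\psi_*\tau+O(\tau^3),
\]
where $\psi_*=\frac14m_0\eps+O(\eps^3)$ by \eqref{eq:xi}. A residue in $y$ is half the
residue in $\tau$. So the contribution to $\mathfrak l(R_1)$ is
\[
\frac{\eps^2}{48}\,[\tau^1]\Big(1+\frac45\tau^2\Big)
\Big(\frac5\tau+(7-24\psi_*+12\psi_*^2)\tau\Big)
=\eps^2\Big(\frac{11}{48}-\frac{\psi_*}2+\frac{\psi_*^2}4\Big).
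\]

\subsection{Summation}
Take logarithms in \eqref{eq:h}. The quadratic term of the logarithm is a plain term
plus $O(\eps^5)$. To identify the sum of all plain terms, apply the same formula to the
Laguerre weight $x^\alpha e^{-x}$. For this weight $\theta_0=1$, $\psi_*=\xi_\infty=0$,
and the norm is $\Gamma(N+1+\frac\alpha2)\Gamma(N+1-\frac\alpha2)$. By Stirling's
series, the asymptotic expansion of this product does not depend on the sequence along
which $N$ grows. Therefore, for the weight $w$,
\begin{align*}
\log\frac h{h^0}={}&
\log\frac{\Gamma(N+1+\frac\alpha2)\Gamma(N+1-\frac\alpha2)}
{\Gamma(N+1+\frac\nu2)\Gamma(N+1-\frac\nu2)}+2\xi_\infty\\
&+\frac{4\alpha^2-1}{16}\,\eps^2\Big(\frac1{\theta_0}-1\Big)
+\eps^2\Big(\frac{\psi_*^2}4-\frac{\psi_*}2\Big)+O(\eps^5).
\end{align*}
The first term is $(\alpha^2-\nu^2)/(4\kappa)+O(\kappa^{-3})$. By \eqref{eq:xi},
$2\xi_\infty=\frac12m_0\eps+\frac1{16}m_1\eps^3+O(\eps^5)$. Also
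$\kappa^{-1/2}=\eps-\frac14\eps^3+O(\eps^5)$. Hence
\begin{align*}
\log\frac h{h^0}={}&\frac{m_0}{2\kappa^{1/2}}+\frac{\alpha^2-\nu^2}{4\kappa}
+\Big(\frac{m_1}{16}+\frac{(4\alpha^2-1)m_{-1}}{64}\Big)\frac1{\kappa^{3/2}}\\
&+\Big(\frac{m_0^2}{64}+\frac{(4\alpha^2-1)m_{-1}^2}{256}\Big)\frac1{\kappa^2}+O(\eps^5).
\end{align*}
Since $\alpha^2-\nu^2=3-4s$ and $4\alpha^2-1=(4s-3)(4s-5)$, this is the asserted
formula.\qed

\end{document}
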